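\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Defs}[The]{Definitions}
\newtheorem{Nots}[The]{Notations}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
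\newcommand{\out}{\mathrm{out}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Dim}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\pr}{\emph{Proof.}\ }

\begin{document}

\title[Braid moves between reflection orders]{A Matsumoto--Tits theorem for reflection orders of arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Dyer's conjecture that any two reflection orders of a finitely generated Coxeter group are connected by braid moves on every finite set of roots. The proof lifts reflection orders to chains of torsion classes of a preprojective algebra in a fusion category. We deduce that the number of increasing paths in a flipclass of a Bruhat graph never depends on the reflection order, a question left open by Esposito, Marietti and Paolini.
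\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Matsumoto \cite{Ma} and Tits \cite{Ti}, two reduced expressions of an element of a Coxeter group $W$ are related by braid moves. When $W$ is finite, the reduced expressions of the longest element $w_0$ correspond to the total orders on the set $\Phi^+$ of positive roots that are monotone on each rank two subsystem. A braid move then reverses a rank two subsystem whose roots are consecutive.

An infinite group has no longest element, but these orders still make sense. They are the \emph{reflection orders} of Dyer \cite{D2}, who used them to shell Bruhat intervals and to express Kazhdan--Lusztig $R$-polynomials as generating functions of increasing paths. They are the subject of a family of conjectures of Dyer, according to which they behave like reduced expressions of a longest element (see \cite[\S2]{D3}). The one that concerns us is the analogue of the Matsumoto--Tits theorem, and we follow its formulation in \cite{Wa}. For a finite set $R\subset\Phi^+$, the \emph{braid graph} of $R$ has as vertices the restrictions of reflection orders to $R$. Two vertices are adjacent if they differ by the reversal of a consecutive block, this block being the intersection of $R$ with a maximal rank two subsystem. The conjecture says that every braid graph is connected.

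The infinite cases that I know of in the literature are of affine type; in particular, Wang \cite{Wa} proved the conjecture for affine Weyl groups of rank three. Related conjectures of Dyer have been proved in affine type \cite{BS} and in rank three \cite{BDH}. Orders defined by generic linear forms are easy to connect, by moving the forms. The difficulty is that, already in rank four, an initial segment of a reflection order need not be cut out by a linear form, even on a finite set of roots.

We prove the conjecture in general, with moves defined on the whole of $\Phi^+$ (see Definitions~\ref{def-orders}).

\begin{The}\label{main}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $R\subset\Phi^+$ be finite. Any two reflection orders are joined by a finite sequence of reflection orders in which two consecutive terms either agree on $R$ or differ by a braid move. In particular, the braid graph of $R$ is connected.
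\end{The}

Our application is to the \emph{flipclasses} of \cite{EM,EMS}, which partition the paths of the Bruhat graph and were introduced to study combinatorial invariance of Kazhdan--Lusztig polynomials. The number of increasing paths in a flipclass was shown to be independent of the reflection order for symmetric groups in \cite[Theorem~4.1]{EM}, and in finite type in \cite[Theorem~5.1 and Proposition~6.7]{EMS}. The general case is left open in \cite[\S4]{EMP}.

\begin{The}\label{flip}
Let $F$ be a flipclass of an arbitrary Coxeter group. The number of increasing paths in $F$ is the same for all reflection orders. So is the number of paths in $F$ with a prescribed descent set.
\end{The}

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item We attach to $(W,S)$ a complete lattice $\Tors$ of torsion classes, and to each $\T\in\Tors$ a set $N(\T)$ of positive roots. Along a maximal chain of $\Tors$, the roots appear one at a time, in a reflection order.
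\item Every initial segment of a reflection order has a greatest lift to $\Tors$. Hence every reflection order comes from a maximal chain.
\item Given a maximal chain in an interval of $\Tors$, we choose a root of least depth in that interval and push it down the chain as far as possible. We show that it passes one rank two subsystem at a time.
\end{enumerate}

Torsion classes of preprojective algebras model the weak order of a finite Weyl group, by Mizuno \cite{Mi}; their use for infinite root systems is developed in \cite{DST}. Our reflection functors are those of \cite{BK} and, in deformed form, of \cite{CH}. Fusion categories serve to treat non-crystallographic groups, as in \cite{EH,HL}. We prove what we need about these objects.

Section~\ref{sec-orders} fixes notation. Section~\ref{sec-modules} defines $\Tors$, and Sections~\ref{sec-roots}, \ref{sec-lift} and~\ref{sec-connected} carry out the three steps. Theorem~\ref{flip} is proved in Section~\ref{sec-flip}.

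\section{Background on reflection orders}\label{sec-orders}

Until Section~\ref{sec-flip}, the set $S$ is finite. References for this section are \cite{BB,D2,D3}.

For $s\ne t$ in $S$, put $c_{st}=2\cos(\pi/m_{st})$, so that $c_{st}=2$ if $m_{st}=\infty$. Let $V$ be the real vector space with basis $(\al_s)_{s\in S}$ and symmetric form $(\al_s,\al_s)=2$, $(\al_s,\al_t)=-c_{st}$. The reflection in a root $\g$ is $s_\g(v)=v-(v,\g)\g$.

The \emph{depth} of $\g\in\Phi^+$ is the least length of an element $w$ such that $w^{-1}\g$ is simple. We write $\Phi_d$ for the finite set of positive roots of depth at most $d$. If $\g\neq\al_s$, then applying $s$ changes the depth of $\g$ by $-1$, $0$ or $1$, according as $(\g,\al_s)$ is positive, zero or negative \cite[Lemma~4.6.2]{BB}.

A \emph{plane} is the set $P$ of all positive roots in a two-dimensional subspace spanned by roots. It is the positive system of a maximal dihedral reflection subgroup $W_P$. Let $\al,\bt$ be the simple roots of $W_P$. Put $\al_1=\al$, $\al_2=s_\al\bt$, $\al_3=s_\al s_\bt\al$, and so on, and define $\bt_j$ symmetrically. Then $P$ is listed as
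\begin{equation}\label{list}
\al_1,\al_2,\dots,\al_m=\bt
\qquad\text{or}\qquad
\al_1,\al_2,\dots\ \dots,\bt_2,\bt_1,
\end{equation}
according as it is finite or infinite. A simple root of $W$ is at one end of every plane containing it.

\begin{Defs}\label{def-orders}
A \emph{reflection order} is a total order on $\Phi^+$ whose restriction to each plane is (\ref{list}) or its reverse. Two reflection orders differ by a \emph{braid move} if some plane is an interval of the first, and the second is obtained by reversing this interval.

A set $B\subset\Phi^+$ is \emph{biclosed} if it meets each plane in an initial or a final segment of (\ref{list}). Initial segments of reflection orders are biclosed.
\end{Defs}

\begin{Rem}
A braid move changes the direction of exactly one plane. If there are infinitely many planes, finitely many moves cannot join an order to its reverse. This is why Theorem~\ref{main} involves a finite set $R$.
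\end{Rem}

For $B\subset\Phi^+$, let $\e_B:\Phi\to\{\pm1\}$ be the odd function equal to $1$ on $B$ and to $-1$ on $\Phi^+\setminus B$. Define $s\cdot B$ by $\e_{s\cdot B}=\e_B\circ s$. Thus $\al_s$ lies in exactly one of $B$ and $s\cdot B$, and a positive root $\g\ne\al_s$ lies in $s\cdot B$ if and only if $s\g\in B$. If $B$ is biclosed, so is $s\cdot B$.

\section{Modules and torsion classes}\label{sec-modules}

\subsection{Reflection functors}

We use the Temperley--Lieb--Jones category $\CC_m$, that is, the fusion category of $\mathfrak{sl}_2$ at level $m-2$, for $m\ge3$ (see \cite[Ch.~XII]{Tu} and \cite{EGNO}). It is a fusion category over $\C$, with a spherical structure for which every nonzero object has positive dimension. It contains an object $\Pi$ of dimension $2\cos(\pi/m)$, with maps $\ev:\Pi\otimes\Pi\to\one$ and $\coev:\one\to\Pi\otimes\Pi$ satisfying the two zigzag identities and $\ev\circ\coev=-2\cos(\pi/m)$.

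Let $\CC$ be the Deligne product of the $\CC_m$, for $m$ running through the finite values $m_{st}\ge3$; the empty product is the category of vector spaces. Let $\Pi_{st}=\Pi_{ts}$ be the object $\Pi$ of the factor $\CC_{m_{st}}$. If $m_{st}=2$, take $\Pi_{st}=0$. If $m_{st}=\infty$, take $\one\oplus\one$, with $\ev$ a symplectic form. In all cases
\[
\dim\Pi_{st}=c_{st},\qquad \ev\circ\coev=-c_{st}.
\]
Maps $x:\Pi_{st}\otimes A\to A'$ correspond bijectively to maps $x^\flat:A\to\Pi_{st}\otimes A'$, by $x^\flat=(1\otimes x)(\coev\otimes1)$ and $x=(\ev\otimes1)(1\otimes x^\flat)$.

Let $\CC[[z]]$ be obtained from $\CC$ by extending scalars to $\C[[z]]$ in the spaces of morphisms. Its objects may be viewed as families of free $\C[[z]]$-modules of finite rank, indexed by the simple objects of $\CC$. Kernels, images and saturations are taken componentwise.

\begin{Defs}
Consider objects $M_s$ ($s\in S$) and maps $x_{st}:\Pi_{st}\otimes M_t\to M_s$ ($s\ne t$). Put $\widetilde M_s=\bigoplus_{t\ne s}\Pi_{st}\otimes M_t$, and let
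\[
\inn_s:\widetilde M_s\to M_s,\qquad \out_s:M_s\to\widetilde M_s
\]
have components $x_{st}$ and $x_{ts}^\flat$. Such data in $\CC$ form a \emph{module} if $\inn_s\out_s=0$ for all $s$. Given $\la\in V^*$, such data in $\CC[[z]]$ form a \emph{$\la$-deformation} if $\inn_s\out_s=z\la(\al_s)$ for all $s$. The reduction of a $\la$-deformation modulo $z$ is a module. We set $\Dim M=\sum_s(\dim M_s)\al_s$.
\end{Defs}

Modules form an abelian category $\A$, whose objects have finite length and whose spaces of morphisms are finite-dimensional. For $Y\in\CC$, the functor $M\mapsto M\otimes Y$ on $\A$ is exact, and is left and right adjoint to $M\mapsto M\otimes Y^*$.

\begin{Nots}
Let $\mS_s$ be the class of modules with $M_t=0$ for all $t\neq s$. Let $\A^s$ be the class of those with $\inn_s$ surjective, and $\A_s$ the class of those with $\out_s$ injective. These are the modules with no nonzero quotient, respectively no nonzero submodule, in $\mS_s$. Replacing $M_s$ by the image of $\inn_s$ gives a submodule $\rad_sM\in\A^s$ of $M$, with quotient in $\mS_s$. Dually, $\ker\out_s$ is a submodule in $\mS_s$, with quotient in $\A_s$.
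\end{Nots}

Fix $s$. Let $L$ be a $\la$-deformation, and put $e=\out_s\inn_s$ and $a=z\la(\al_s)$. The maps to and from $L_s$ enter the relation at $t\ne s$ only through the term
\begin{equation}\label{ptr}
x_{ts}x_{st}^\flat=(\ev\otimes1)(1\otimes e_{tt})(\coev\otimes1),
\end{equation}
where $e_{tt}$ is the diagonal block of $e$ on $\Pi_{st}\otimes L_t$.

If $\inn_s$ is surjective, define $\Sigma L$ by replacing $L_s$ with $\ker\inn_s$. The new $\out_s$ is the inclusion, and the new $\inn_s$ is $e-a$. If $\out_s$ is split injective, define $\Sigma^*L$ by replacing $L_s$ with the cokernel of $\out_s$. The new $\inn_s$ is the projection, and the new $\out_s$ is induced by $e-a$. In both cases $\inn_s\out_s$ becomes $-a$ and $e$ becomes $e-a$. By (\ref{ptr}), $\inn_t\out_t$ increases by $c_{st}a$. The result is therefore a $(\la\circ s)$-deformation, and its dimension vector is $s(\Dim L)$.

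The same formulas with $a=0$ define mutually inverse equivalences
\[
\Sigma:\A^s\to\A_s,\qquad \Sigma^*:\A_s\to\A^s,
\]
compatible with reduction modulo $z$. They commute with $-\otimes Y$. By the snake lemma, they preserve short exact sequences whose three terms lie in their domain.

\subsection{The lattice of torsion classes}

\begin{Def}
A \emph{torsion class} is a class $\T$ of modules containing $0$ and closed under quotients, extensions, and the functors $-\otimes Y$. Ordered by inclusion, torsion classes form a complete lattice $\Tors$. We put $\T^\perp=\{M\mid\Hom(\T,M)=0\}$.
\end{Def}

Every module has a largest submodule in $\T$, with quotient in $\T^\perp$. The join of a family of torsion classes consists of the modules having a finite filtration whose factors each lie in a member of the family. For a nonempty chain $(\T_i)$, finiteness of length gives
\begin{equation}\label{chains}
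\textstyle\bigvee_i\T_i=\bigcup_i\T_i,\qquad\bigl(\bigcap_i\T_i\bigr)^\perp=\bigcup_i\T_i^\perp.
\end{equation}

Both $\mS_s$ and $\A^s$ are torsion classes. Since $\one$ is a summand of $Y\otimes Y^*$ for $Y\ne0$, any nonzero object of $\mS_s$ generates $\mS_s$. So each torsion class $\T$ satisfies exactly one of $\T\subset\A^s$ and $\T\supset\mS_s$. We call it \emph{$s$-low} in the first case, and \emph{$s$-high} in the second. It is $s$-low if and only if $\mS_s\subset\T^\perp$.

\begin{Lem}\label{action}
There is an involution $\T\mapsto s\cdot\T$ of $\Tors$ that restricts to an order isomorphism between the $s$-low and the $s$-high classes. For $\T$ $s$-low and $M\in\A^s$, it satisfies
\[
M\in\T\iff\Sigma M\in s\cdot\T,\qquad M\in\T^\perp\iff\Sigma M\in(s\cdot\T)^\perp.
\]
\end{Lem}

\pr By a torsion pair in $\A^s$ or $\A_s$, we mean a pair of subclasses $(\X,\Y)$, closed under isomorphisms and tensor products, such that $\Hom(\X,\Y)=0$ and every object has a submodule in $\X$ with quotient in $\Y$. The functor $\Sigma$ matches the torsion pairs in $\A^s$ with those in $\A_s$.

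An $s$-low class $\T$ gives the pair $(\T,\T^\perp\cap\A^s)$ in $\A^s$. Conversely, let $(\X,\Y)$ be a pair in $\A^s$. Using $\rad_s$, we see that every module has a filtration with successive factors in $\X$, $\Y$, $\mS_s$. There are no nonzero maps from $\X$ to $\Y$ or $\mS_s$, so $\X$ is an $s$-low torsion class, and $\X^\perp\cap\A^s=\Y$. Dually, $\T\mapsto(\T\cap\A_s,\T^\perp)$ is a bijection from $s$-high classes to pairs in $\A_s$. We compose these bijections.~$\square$

\begin{Def}
A torsion class $\K$ is \emph{$s$-saturated} if it is $s$-high and closed under $\rad_s$. We then put $\K^-=\K\cap\A^s$.
\end{Def}

The next lemma is the analogue of a property of joins with a simple reflection in the weak order \cite{RS}.

\begin{Lem}\label{saturated}
\begin{enumerate}
\item If $\T$ is $s$-low, then $\T\vee\mS_s$ is $s$-saturated.
\item The covering pairs of $\Tors$ formed by an $s$-low and an $s$-high class are the pairs $\K^-\subset\K$ with $\K$ $s$-saturated.
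\item If $\K$ is $s$-saturated, then $s\cdot\K=\K^-$.
\end{enumerate}
\end{Lem}

\pr (1) Take a filtration of $M$ with factors in $\T$ or $\mS_s$, and intersect it with $\rad_sM$. Each new factor is a submodule of the old one, with quotient in $\mS_s$. The factors in $\T$ are thus unchanged, and the others remain in $\mS_s$.

(2) If $\K$ is $s$-saturated, then $\K=\K^-\vee\mS_s$. A class between $\K^-$ and $\K$ is therefore $\K^-$ if it is $s$-low, and $\K$ if it is $s$-high. Conversely, suppose that an $s$-high class $\K$ covers an $s$-low class $\T$. Then $\K=\T\vee\mS_s$ is $s$-saturated, and $\T\subset\K^-\subsetneq\K$.

(3) For $M\in\A^s$, there is a map $M\to\Sigma M$ equal to $\out_s$ at $s$ and to the identity elsewhere. Its kernel lies in $\mS_s$ and its image is $\rad_s\Sigma M$. Hence $M\in\K$ if and only if $\Sigma M\in\K$, that is, if and only if $M\in s\cdot\K$.~$\square$

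\section{Maximal chains give reflection orders}\label{sec-roots}

\begin{Defs}
Let $\g\in\Phi^+$. A \emph{$\g$-module} is a module $M$ with $\Dim M\in\R_{>0}\g$ that is the reduction of a $\la$-deformation, for some $\la$ vanishing on no root of $\Phi^+\setminus\{\g\}$.

For $\T\in\Tors$, let $N(\T)$ be the set of roots $\g$ such that $\T$ contains a $\g$-module. Let $N'(\T)$ be the set of those such that $\T^\perp$ contains a $\g$-module.
\end{Defs}

The map $N$ is order-preserving. The $\al_s$-modules are the nonzero objects of $\mS_s$: take $\la(\al_s)=0$ and $\la(\al_t)=1$ for $t\ne s$. So $\al_s\in N(\T)$ if and only if $\T$ is $s$-high, and $\al_s\in N'(\T)$ if and only if $\T$ is $s$-low. Also, $N(\mS_s)=\{\al_s\}$.

\begin{Prop}\label{equivariance}
We have $\Phi^+=N(\T)\sqcup N'(\T)$ and $N(s\cdot\T)=s\cdot N(\T)$.
\end{Prop}

\pr It is enough to prove that, for $\g\ne\al_s$,
\begin{equation}\label{equiv}
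\g\in N(\T)\iff s\g\in N(s\cdot\T),\qquad \g\in N'(\T)\iff s\g\in N'(s\cdot\T).
\end{equation}
The first assertion then follows by induction on the depth. As $s$ acts by involutions, we need only prove the forward implications, for all $\T$.

Let $M$ be a $\g$-module, with deformation $L$. If $M\in\A^s$, then $\inn_s$ is surjective on $L$ by Nakayama's lemma, and $\Sigma L$ shows that $\Sigma M$ is an $s\g$-module. Likewise, $\Sigma^*M$ is an $s\g$-module if $M\in\A_s$. By Lemma~\ref{action}, this settles the case where $M\in\T$ with $\T$ $s$-low, and the case where $M\in\T^\perp$ with $\T$ $s$-high. In the two other cases we first modify $L$, using $\inn_s\out_s=z\la(\al_s)\ne0$.

Suppose that $M\in\T$ with $\T$ $s$-high. The map $\out_s$ is injective on $L$. Replace $L_s$ by the saturation of $\out_s(L_s)$ in $\widetilde L_s$, with the inclusion as $\out_s$ and with $e$ as $\inn_s$. This changes neither $e$ nor the dimension vector, and gives a $\la$-deformation whose reduction $M'$ lies in $\A_s$. The natural map $M\to M'$ has cokernel in $\mS_s\subset\T$, so $M'\in\T$. Thus $\Sigma^*M'$ is an $s\g$-module in $s\cdot\T$.

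Suppose that $M\in\T^\perp$ with $\T$ $s$-low. Replace $L_s$ by the image of $\inn_s$, which contains $zL_s$. We get a $\g$-module $M'\in\A^s$ and a map $M'\to M$ with kernel in $\mS_s\subset\T^\perp$. So $M'\in\T^\perp$, and $\Sigma M'$ is an $s\g$-module in $(s\cdot\T)^\perp$.~$\square$\\

For $\U\subset\V$ in $\Tors$, we write $D(\U,\V)=N(\V)\setminus N(\U)$.

\begin{Lem}\label{transport}
Let $\g$ be a root of least depth $k$ in $D(\U,\V)$. Write $\g=w\al_s$ with $w=s_1\cdots s_k$, and put $\varphi(\T)=s_k\cdot(\cdots(s_1\cdot\T))$. Then $\varphi$ is an order isomorphism from $[\U,\V]$ onto $[\varphi\U,\varphi\V]$, the class $\varphi\U$ is $s$-low, and $\varphi\V$ is $s$-high. For $\T\subset\T'$ in $[\U,\V]$, we have
\[
D(\T,\T')=wD(\varphi\T,\varphi\T'),
\]
and $w$ carries the dimension vectors occurring in $\varphi\T'\cap(\varphi\T)^\perp$ to those occurring in $\T'\cap\T^\perp$.
\end{Lem}

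\pr For $j\le k$, the positive root $s_1\cdots s_{j-1}\al_{s_j}$ has depth less than $k$, so it is not in $D(\U,\V)$. When $s_j$ is applied, the current interval therefore consists only of $s_j$-low classes or only of $s_j$-high classes. We apply Lemma~\ref{action} and Proposition~\ref{equivariance} at each step.~$\square$

\begin{Lem}\label{cover}
Suppose that $\V$ covers $\U$ and that $D(\U,\V)\neq\emptyset$. Then $D(\U,\V)$ consists of one root $\g$, and $\V\cap\U^\perp$ contains a module of dimension vector $\g$. Moreover, $\e_{N(\U)}(s_\g x)=\e_{N(\U)}(x)$ for every root $x\ne\pm\g$.
\end{Lem}

\pr By Lemma~\ref{transport}, we may assume that $\U$ is $s$-low and $\V$ is $s$-high. Then $\mS_s\subset\V\cap\U^\perp$, and $\U=s\cdot\V$ by Lemma~\ref{saturated}. So $N(\U)=s(N(\V)\setminus\{\al_s\})$ is contained in $N(\V)\setminus\{\al_s\}$. Since $s$ is an involution, the two sets are equal and $s$-stable.~$\square$

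\begin{Prop}\label{order}
Let $C$ be a maximal chain of $\Tors$. Write $\bt\prec_C\g$ if $\bt\in N(\T)$ and $\g\notin N(\T)$ for some $\T\in C$. Then $\prec_C$ is a reflection order.
\end{Prop}

\pr We have $N(0)=\emptyset$ and $N(\A)=\Phi^+$. Fix $\g$. Let $\U$ be the join of the classes $\T\in C$ with $\g\notin N(\T)$, and let $\V$ be the meet of the others. By (\ref{chains}) and Proposition~\ref{equivariance}, $\g\in D(\U,\V)$. By maximality, $\U$ and $\V$ belong to $C$ and form a covering pair. Lemma~\ref{cover} now shows that $\prec_C$ is total, and gives the following rule for a positive root $x\ne\g$.
\begin{itemize}
\item If $s_\g x$ is positive, then $x$ and $s_\g x$ are on the same side of $\g$.
\item If $s_\g x$ is negative, then $x$ and $-s_\g x$ are on opposite sides of $\g$.
\end{itemize}

Consider a plane, listed as in (\ref{list}). If $\al_j$ is not an end of the list, then $s_{\al_j}\al_{j-1}=-\al_{j+1}$, so $\al_j$ lies between its two neighbours. Hence the sequence $(\al_j)$ is monotone, which settles finite planes. In an infinite plane, $(\bt_i)$ is monotone too, and $s_{\al_j}\bt_i=\al_{2j+i-1}$. Thus $\bt_i\prec_C\al_j$ if and only if $(\al_j)$ is decreasing. Symmetrically, $\al_j\prec_C\bt_i$ if and only if $(\bt_i)$ is decreasing. This leaves only the order (\ref{list}) and its reverse.~$\square$

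\section{Every reflection order comes from a maximal chain}\label{sec-lift}

\begin{Lem}\label{join}
Let $B$ be biclosed, and let $(\T_i)$ be a nonempty family of torsion classes such that $N(\T_i)\cap\Phi_d\subset B$ for all $i$. Then $N(\bigvee_i\T_i)\cap\Phi_d\subset B$.
\end{Lem}

\pr We use induction on $d$, for all $B$ and all families at once. The case $d=0$ holds because a join of $s$-low classes is $s$-low. Let $\g\in N(\bigvee\T_i)$ have depth $d>0$, and choose $s$ with $s\g\in\Phi_{d-1}$. Put $\U_i=\T_i$ if $\al_s\notin B$, and $\U_i=\T_i\vee\mS_s$ if $\al_s\in B$. The $\U_i$ are all $s$-low in the first case and all $s$-high in the second. We claim that
\begin{equation}\label{claim}
N(s\cdot\U_i)\cap\Phi_{d-1}\subset s\cdot B.
\end{equation}

The sets $N(\U_i)$ and $B$ agree at $\al_s$. So let $y\in\Phi_{d-1}\setminus\{\al_s\}$ satisfy $sy\in N(\U_i)$; we must show that $sy\in B$. If $\U_i=\T_i$, this is the hypothesis, since $sy\in\Phi_d$. Otherwise, $\al_s\in B$, the class $\T_i$ is $s$-low, and $\U_i$ is $s$-saturated. By induction, applied to the family $(\T_i,\mS_s)$, we have $N(\U_i)\cap\Phi_{d-1}\subset B$. This suffices if $sy\in\Phi_{d-1}$. If not, then $sy=y+c\al_s$ with $c>0$. By Lemmas~\ref{saturated} and~\ref{cover}, $N(\U_i)\setminus\{\al_s\}$ is $s$-stable, so $y\in N(\U_i)$, whence $y\in B$. As $B$ is biclosed and contains $y$ and $\al_s$, it contains $sy$. This proves (\ref{claim}).

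By Lemma~\ref{action}, $s\cdot\bigvee\U_i=\bigvee s\cdot\U_i$. Hence $s\g\in N(\bigvee s\cdot\U_i)\cap\Phi_{d-1}$. Induction and (\ref{claim}) give $s\g\in s\cdot B$, that is, $\g\in B$.~$\square$

\begin{Prop}\label{greatest}
For a biclosed set $B$, let $\T_B$ be the join of all classes $\T$ with $N(\T)\subset B$. Then $N(\T_B)=B$.
\end{Prop}

\pr Lemma~\ref{join} gives $N(\T_B)\subset B$. We show that each $\g\in B$ lies in $N(\T_B)$ by induction on its depth, for all $B$ at once. If $\g=\al_s$, then $\mS_s\subset\T_B$. Otherwise, choose $s$ lowering the depth of $\g$, and put $\T=\T_{s\cdot B}$. The set $N(\T)$ is contained in $s\cdot B$, agrees with it at $\al_s$, and contains $s\g$ by induction. So $\g\in N(s\cdot\T)\subset B$.~$\square$

\begin{Prop}\label{surjective}
Every reflection order is of the form $\prec_C$.
\end{Prop}

\pr As $B$ runs through the initial segments of the order, the classes $\T_B$ form a chain. Extend it to a maximal chain $C$. Each $B=N(\T_B)$ is an initial segment of $\prec_C$, so the two orders coincide.~$\square$

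\section{Connectedness of the braid graph}\label{sec-connected}

Braid moves will come from consecutive $s$-saturated classes. The modules between two such classes form a category of rank two, as for the wide intervals of \cite{AP}. To allow for tensor products we need a lemma, proved by the usual technique of negligible morphisms \cite{BW}.

\begin{Lem}\label{semisimple}
Let $X\ne0$ be a module such that every nonzero map $X\otimes Y\to X$ is surjective. Let $\X$ be the class of direct summands of the modules $X\otimes Y$.
\begin{enumerate}
\item The dimension vector of each object of $\X$ is proportional to $\Dim X$.
\item The kernel and the image of a map between objects of $\X$ are direct summands of its source and of its target.
\end{enumerate}
\end{Lem}

\pr The algebra $\End(X)$ is a finite-dimensional division algebra, so it is $\C$. For $f\in\End(X\otimes Y)$, the partial trace of $f$ over $Y$ is an endomorphism of the module $X$, hence a scalar $c$. The trace in $\CC$ of the component $f_t$ is then $c\dim X_t$, for all $t\in S$. Taking $f$ idempotent gives (1).

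For an endomorphism $f$ of a module, let $\Tr f$ be the sum of the traces of the $f_t$. Call a map $f:Z\to Z'$ in $\X$ \emph{negligible} if $\Tr(gf)=0$ for all module maps $g:Z'\to Z$. Negligible maps form an ideal. Taking partial traces shows that it is stable under $-\otimes Y$.

A negligible endomorphism $f$ satisfies $\Tr f^n=0$ for all $n\ge1$. Since nonzero objects have positive dimension, $f$ is nilpotent. Let $G=\bigoplus X\otimes Y$, the sum being over the simple objects $Y$ of $\CC$. The negligible endomorphisms of $G$ form a nil ideal of a finite-dimensional algebra, so the $k$th power of this ideal vanishes for some $k$. Each object of $\X$ is a summand of some $G^{\oplus n}$. Hence any composite of $k$ negligible maps is zero.

Suppose that there is a nonzero negligible map. By adjunction we obtain one of the form $f:X\otimes Y\to X$, and it is surjective. The composite
\[
X\otimes Y^{\otimes k}\to\dots\to X\otimes Y\to X
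\]
of the maps $f\otimes1$ is then both surjective and zero, a contradiction.

If $f$ lies in the Jacobson radical of $\End(Z)$, with $Z\in\X$, then every $gf$ is nilpotent, so $f$ is negligible. All these algebras are therefore semisimple. For $f:Z\to Z'$, semisimplicity of $\End(Z\oplus Z')$ gives $g:Z'\to Z$ with $fgf=f$. This proves (2).~$\square$

\begin{Prop}\label{plane}
Let $\K\subsetneq\K'$ be $s$-saturated classes, with no $s$-saturated class strictly between them. If $D(\K,\K')\ne\emptyset$, then $D(\K^-,\K')$ is a plane.
\end{Prop}

\pr Put $\HH=\K'\cap\K^\perp$, and let $X$ be a nonzero module of least length in $\HH$. The image of a map from an object of $\K'$ to $X$ lies in $\HH$, so it is $0$ or $X$. Thus Lemma~\ref{semisimple} applies, and $\X\subset\HH$. The class $\HH$ is closed under $\rad_s$ and has no nonzero object in $\mS_s$. Hence $X=\rad_sX$ lies in $\A^s$.

\medskip
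\textbf{Claim 1.} If $M\in\K'$ and $f:M\to Z$ with $Z\in\X$, then $\im f\in\X$ and $\ker f\in\K'$.

\medskip
The torsion class generated by $\K^-$ and $X$ is $s$-low. Its join with $\mS_s$ is $s$-saturated, lies in $\K'$, and strictly contains $\K$, so it equals $\K'$. Hence $M$ has a filtration whose factors are objects of $\K$ or quotients of objects of $\X$. The claim holds for the former because $f=0$, and for the latter by Lemma~\ref{semisimple}(2).

It remains to pass to extensions. Suppose that the claim holds for $M_1\subset M$ and for $M/M_1$. Then $f(M_1)\in\X$, so $Z=f(M_1)\oplus Z'$ with $Z'\in\X$. Let $\bar f:M/M_1\to Z'$ be the induced map. We have $\im f=f(M_1)\oplus\im\bar f$, and $\ker f$ is an extension of $\ker\bar f$ by $\ker(f|_{M_1})$. The claim follows.

\medskip
\textbf{Claim 2.} Every nonzero $M\in\HH\cap\A^s$ has a nonzero map to an object of $\X$.

\medskip
Let $\T$ be the class of modules in $\K'\cap\A^s$ having no nonzero map to $\X$. It is an $s$-low torsion class containing $\K^-$. So $\T\vee\mS_s$ is an $s$-saturated class between $\K$ and $\K'$. Its objects have no nonzero map to $X$, so it equals $\K$. As $M\notin\K$, we get $M\notin\T$.

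\medskip
Now let $E=\R\al_s+\R\Dim X$. We show by induction on the length that $\Dim M\in E$ for every nonzero $M\in\HH$. If $M\notin\A^s$, we pass to $\rad_sM$. Otherwise, Claim~2 gives a nonzero map $f$ from $M$ to an object of $\X$. By Claim~1, $\ker f\in\HH$ and $\im f\in\X$, and we conclude by Lemma~\ref{semisimple}(1).

Choose a maximal chain $C$ through $\K^-$, $\K$ and $\K'$. Each root of $D(\K,\K')$ appears at a covering pair of $C$ between $\K$ and $\K'$. By Lemma~\ref{cover}, it is the dimension vector of a module of $\HH$. So $D(\K,\K')$ is contained in the plane $P=E\cap\Phi^+$.

Finally, $N(\K^-)$ and $N(\K)$ are initial segments of a reflection order that differ only by $\al_s$, which is an end of $P$. Hence $P\setminus\{\al_s\}$ is either contained in $N(\K)$ or disjoint from it. The same holds for $\K'$. Since $D(\K,\K')$ is not empty, it equals $P\setminus\{\al_s\}$.~$\square$\\

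\emph{Proof of Theorem~\ref{main}.} Enlarging $R$, we may assume that $R=\Phi_d$. Let $\sim$ be the equivalence relation on maximal chains of $\Tors$ generated by the pairs whose orders agree on $R$ or differ by a braid move. By Proposition~\ref{surjective}, it is enough to prove the following statement for $\U=0$ and $\V=\A$.

\medskip
\emph{If two maximal chains pass through $\U\subset\V$ and coincide outside $[\U,\V]$, then they are equivalent.}

\medskip
We use induction on the size of $D(\U,\V)\cap R$. If this set is empty, the two orders agree on $R$. Otherwise, let $\g$ have least depth in $D(\U,\V)$, so that $\g\in R$. Take $s$, $w$ and $\varphi$ as in Lemma~\ref{transport}. From now on, all chains pass through $\U$ and $\V$ and have the given part outside $[\U,\V]$. We describe them by the image under $\varphi$ of their part inside this interval.

By Lemma~\ref{saturated}(2), the root $\g$ appears in such a chain at a pair $\K^-\subset\K$, where $\K$ is an $s$-saturated class of $[\varphi\U,\varphi\V]$. The intervals below $\K^-$ and above $\K$ correspond to subintervals of $[\U,\V]$ in which $\g$ does not appear. By induction, we may change the chain freely in each of them. So its equivalence class depends only on $\K$, and we denote it by $[\K]$.

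Let $\K\subset\K'$ be two such classes. Choose one chain through $\K^-,\K,\K'$ and another through $\K^-,(\K')^-,\K'$, which coincide outside $[\K^-,\K']$. They represent $[\K]$ and $[\K']$. Their orders differ only inside the interval
\[
wD(\K^-,\K')=\{\g\}\sqcup wD(\K,\K'),
\]
where $\g$ comes first in one order and last in the other. Hence $[\K]=[\K']$ in each of the following cases.
\begin{itemize}
\item The set $wD(\K,\K')$ does not meet $R$. Then the orders agree on $R$.
\item The set $D(\K,\K')$ is not empty, and no $s$-saturated class lies strictly between $\K$ and $\K'$. Then the interval above is a plane, by Proposition~\ref{plane}. The two reflection orders run through it in opposite directions, so they differ by a braid move.
\end{itemize}

The class $\K_0=\varphi\U\vee\mS_s$ is $s$-saturated and is contained in every $\K$ under consideration. Choose a maximal chain of $s$-saturated classes from $\K_0$ to $\K$. Unions and intersections of nonempty chains of $s$-saturated classes are $s$-saturated. By (\ref{chains}) and Proposition~\ref{equivariance}, each root of $D(\K_0,\K)$ therefore appears between two consecutive members of this chain. Mark the finitely many consecutive pairs at which a root of $w^{-1}R$ appears. The marked pairs fall under the second case, and the stretches that remain fall under the first. Thus $[\K]=[\K_0]$ for every $\K$, which completes the induction.

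A braid move either leaves the order on a finite set of roots unchanged, or restricts to an edge of its braid graph. This gives the last assertion.~$\square$

\section{Increasing paths in flipclasses}\label{sec-flip}

The Bruhat graph of $W$ has an edge $x\to s_\g x$, labelled $\g$, whenever $\ell(x)<\ell(s_\g x)$. Given a reflection order, a path with labels $\g_1,\dots,\g_h$ has a \emph{descent} at $i$ if $\g_i\succ\g_{i+1}$. It is \emph{increasing} if it has no descent.

We recall the flips of \cite[Lemma~3.1]{EMS}. The set of middle vertices of the paths $x\to y\to x'$, for fixed $x$ and $x'$, has a unique involution $f$ without fixed points such that $\ell(y_1)<\ell(y_2)$ and $y_2\ne f(y_1)$ imply $\ell(f(y_1))<\ell(f(y_2))$. The $i$th \emph{flip} of a path $x_0\to\dots\to x_h$ replaces $x_i$ by its image under the involution attached to $x_{i-1}$ and $x_{i+1}$. A \emph{flipclass} is an orbit of paths under the flips. By \cite[Lemma~3.20]{EMS}, exactly one of a path of length two and its flip is increasing, namely the one with the smaller first label.

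The next lemma concerns the dihedral case, which is studied in \cite[\S4]{EMS}. We include the short argument.

\begin{Lem}\label{dihedral}
Suppose that all labels of a path lie in a plane $P$. Then the same holds for every path in its flipclass, and for each reflection order exactly one of these paths is increasing.
\end{Lem}

\pr We use two facts from \cite{D1}. First, if a path of length two has its labels in $P$, so does every path of length two with the same ends. This gives the first assertion. Second, the subgraph induced on a coset $W_Px$ is isomorphic, with its labels, to the Bruhat graph of $W_P$.

Call the length in $W_P$ of a vertex of this subgraph its \emph{level}. There is an edge from $y$ to $y'$ exactly when the level increases by an odd number. A level strictly between two others has two vertices, and a higher level means a greater length in $W$. By the uniqueness of $f$, a flip replaces a vertex with the other vertex of the same level. So the flipclass consists of all paths in the coset with the given ends and the given sequence of levels.

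Such a path has no descent at $i$ if and only if, of the two possible vertices $x_i$, it uses the one reached from $x_{i-1}$ by the smaller label. This determines $x_1,\dots,x_{h-1}$ in turn.~$\square$\\

\emph{Proof of Theorem~\ref{flip}.} The paths of $F$ lie in a finitely generated standard parabolic subgroup, so we may assume that $S$ is finite. Let $R$ be the set of their labels. By Theorem~\ref{main}, it is enough to compare two orders $\prec$ and $\prec'$ that differ by the reversal of a plane $P$. From here the argument is that of \cite[Theorem~4.1]{EM}.

As $P$ is an interval of $\prec$, the labels in $P$ of a $\prec$-increasing path of $F$ are consecutive. Replace the corresponding subpath by the unique $\prec'$-increasing path in its flipclass, given by Lemma~\ref{dihedral}. The result lies in $F$ and is $\prec'$-increasing. Exchanging the roles of the two orders gives the inverse map. This proves the first assertion.

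Let the paths of $F$ have length $h$, and let $J\subset\{1,\dots,h-1\}$. Each orbit in $F$ of the flips indexed by $J$ is a product of flipclasses, one for each maximal run of consecutive integers in $J$. The number of its paths with no descent in $J$ is the product of the numbers of increasing paths in these flipclasses, so it does not depend on the order. Summing over the orbits and applying inclusion--exclusion proves the second assertion.~$\square$

\begin{Rem}
Theorem~\ref{flip} defines an integer $c(F)$ for every flipclass. The Flip Combinatorial Invariance Conjecture of \cite{EMS} asserts that, for Weyl groups, $c(F)$ depends only on the combinatorial type of $F$. That is a separate question, which is not settled here.
\end{Rem}

\end{document}
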